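\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hd}[1]{\bigskip\noindent\textbf{#1}}
\begin{document}

\begin{center}
\textbf{Effros, Kuratowski, Ulam and the Baire Property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} Let a Baire metrizable group $G$ act transitively and separately continuously on a non-meagre regular space. We show that the action is micro-transitive as soon as the sets $Ux$, for $U$ open in $G$, have the Baire property. Thus, for topological groups, non-meagreness of these sets, which is assumed in Ostaszewski's non-separable Effros Theorem, is automatic, and no separability or $\sigma$-discreteness is needed to secure it. The assumption that $G$ is Baire may be dropped as well if and only if there is no measurable cardinal. The same method shows, in ZFC, that every homomorphism with the Baire property from a Baire group to an arbitrary topological group is continuous. This answers a question of Banakh.

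\bigskip
\noindent\textbf{Keywords:} Effros Theorem, micro-transitivity, Baire property, automatic continuity, Kuratowski partition, measurable cardinal.

\noindent\textbf{Classification Numbers:} 54H11; 54H15; 54E52; 03E55.

\section{Introduction}

The Open Mapping Principle of Effros \cite{Eff} (cf.\ \cite{Anc}) says that a continuous transitive action of a Polish group $G$ on a non-meagre metrizable space $X$ is \textit{micro-transitive}: $Ux$ is a neighbourhood (nhd) of $x$ for every $x\in X$ and every nhd $U$ of the identity $e$. We are concerned with what can replace separability here.

The difficulty is already visible in Pettis's argument \cite{Pet} for automatic continuity. Let $h:G\to H$ be a homomorphism under which preimages of open sets are \textit{Baire sets}, i.e.\ have the Baire property (BP). Put $A=h^{-1}(V)$, for $V$ an open nhd of $e_H$. If $A$ is non-meagre, then $AA^{-1}$ is a nhd of $e_G$, and continuity follows from
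\[
h(AA^{-1})\subseteq VV^{-1}.
\]
Non-meagreness of $A$ is normally obtained by covering $H$ with countably many translates of $V$. Without such a cover one has to face a \textit{Kuratowski partition}: a partition into meagre sets, every subfamily of which has a Baire set as its union. If there is a measurable cardinal, such partitions exist even in complete metric spaces (Frankiewicz and Kunen \cite{FraK}). We show that a transitive group of symmetries nevertheless brings them under control.

We work in ZFC. No separation axioms are assumed unless stated, and \textit{every action is by homeomorphisms}. An action is \textit{separately continuous} if in addition each $\varphi_x:g\mapsto gx$ is continuous. Groups are topological groups unless called normed. A \textit{normed group} is a group with the topology of a right-invariant metric, and need not be a topological group.

\hd{Definitions.} 1 (\cite{Ost}). An action is \textit{Nikodym} if $Ux$ contains a non-meagre Baire set for every nhd $U$ of $e$ and every $x$.

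\noindent 2. An action is a \textit{BP-action} if $Ux$ is a Baire set, possibly meagre, for every open $U\subseteq G$ and every $x$.

\noindent 3. A group is \textit{$\omega$-balanced} if it embeds as a topological subgroup in a product of metrizable groups. Metrizable, abelian and $\omega$-narrow Hausdorff groups are all of this kind \cite[\S3.4]{ArhT}.

\bigskip
Ostaszewski \cite[Th.~E]{Ost} proves that a separately continuous, transitive Nikodym action of a Baire normed group on a non-meagre metrizable space is micro-transitive. Our main result is the implication (i)$\Rightarrow$(ii) below.

\hd{Theorem B (Effros Theorem -- Baire-property version).} \textit{Let a Baire group $G$ act transitively on a non-meagre regular space $X$. Suppose that $G$ is metrizable and the action separately continuous, or that $G$ is $\omega$-balanced and the action jointly continuous. Then the following are equivalent:}

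(i) \textit{the action is a BP-action;}

(ii) \textit{the action is Nikodym;}

(iii) \textit{the action is micro-transitive.}

\bigskip
For homomorphisms even the restriction to $\omega$-balanced groups disappears.

\hd{Theorem H (Homomorphism Theorem).} \textit{Let $h:G\to H$ be a homomorphism from a non-meagre topological group to an arbitrary topological group. If $h^{-1}(V)$ is a Baire set for every open $V\subseteq H$, then $h$ is continuous.}

\hd{Corollary (Open Mapping Theorem).} \textit{A homomorphism from a topological group onto a non-meagre topological group is open iff it takes open sets to Baire sets.}

\bigskip
One would like to remove from Theorem B the assumption that $G$ is Baire. The next result says exactly when this can be done. Call a cardinal \textit{non-measurable} if every countably complete ultrafilter on it is principal; equivalently, it lies below every measurable cardinal \cite[Ch.~10]{Jec}.

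\hd{Theorem M (Measurable cardinals).} (i) \textit{A transitive BP-action of an $\omega$-balanced group on a non-meagre space of non-measurable cardinality is micro-transitive.}

(ii) \textit{If there is a measurable cardinal, then some metrizable group has a jointly continuous, transitive BP-action, by isometries of a complete metric space, which is not micro-transitive.}

\textit{So the assertion `every transitive BP-action of a metrizable group on a non-meagre space is micro-transitive' is equivalent to the non-existence of measurable cardinals.}

\bigskip
The last step in Theorems B and M(i) is the following form of Ostaszewski's theorem. It dispenses with his assumptions that $G$ is Baire, $X$ metrizable and $\varphi_x$ continuous.

\hd{Theorem N (Nikodym actions).} \textit{A transitive Nikodym action of a normed group, or of a topological group, on any space is micro-transitive.}

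\bigskip
Theorem N is easy: its proof is Pettis's overlap argument, much as in \cite{vMil} and \cite{Med}. The work lies in establishing non-meagreness. Theorem B fails for general normed groups, and also for general Baire topological groups; ZFC examples are in \S4.

Van Mill \cite{vMil} proved the Effros Theorem for separable analytic groups. Medini \cite[Th.~4.3]{Med} adapted his proof to BP-actions with both $G$ and $X$ separable and metrizable. Theorem M(i) contains these results, as the continuum is non-measurable. In the non-separable setting of \cite{Ost}, non-meagreness of $Ux$ is assumed, or derived from base-$\sigma$-discreteness or a countable covering property of $\varphi_x$.

Theorem H is classical for $\omega$-narrow $H$, by the argument above. Noll \cite{Nol} treats Souslin-measurable homomorphisms. Banakh \cite[Th.~1.3]{Ban} proved Theorem H for $G$ both $\omega$-narrow and \v{C}ech-complete, and asked \cite[Problem~1.7]{Ban} whether \v{C}ech-completeness alone suffices. As \v{C}ech-complete spaces are Baire, the answer is yes.

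\section{Category, homogeneity, small sets}

\subsection{Category}

A property holds for \textit{quasi all} $z\in W$ if it fails only on a meagre subset of $W$. We use two standard theorems.

\textit{Banach's Category Theorem} \cite[Ch.~16]{Oxt}: if $\mathcal W$ is a family of open sets and $A\cap W$ is meagre for each $W\in\mathcal W$, then $A\cap\bigcup\mathcal W$ is meagre. In particular, a non-meagre space with a transitive action is a Baire space, since otherwise the translates of a meagre open set would cover it.

\textit{Stone's Theorem} \cite[4.4.1]{Eng}: every open cover of a pseudometric space is refined by an open cover which is a countable union of disjoint families.

The next lemma is a topological form of the well-foundedness argument for precipitous ideals \cite[Ch.~22]{Jec}. For the link between those ideals and Baire spaces see \cite{FraK}.

\hd{Lemma 1.} \textit{Let $\mathcal F$ be a non-empty family of ordinal-valued functions on a non-empty Baire space $X$, with $\{z:f'(z)<f(z)\}$ a Baire set for all $f,f'\in\mathcal F$. Then there are $f\in\mathcal F$ and a non-empty open $W$ such that, for each $f'\in\mathcal F$, we have $f(z)\le f'(z)$ for quasi all $z\in W$.}

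\hd{Proof.} Suppose not. Then for every $f\in\mathcal F$ and non-empty open $W$ there are $f'\in\mathcal F$ and a non-empty open $W'\subseteq W$ with $f'<f$ at quasi all points of $W'$.

We build disjoint families $\mathcal W_n$ of open sets, with dense unions, each member labelled by a function from $\mathcal F$. Take $\mathcal W_0=\{X\}$, with any label. Inside each $W\in\mathcal W_n$, with label $f$ say, take a maximal disjoint family of sets $W'$ as above, and label each by a corresponding $f'$. By maximality their union is dense in $W$. All these sets together form $\mathcal W_{n+1}$.

Let $f_n$ be the function on $\bigcup\mathcal W_n$ which agrees on each member with its label. By Banach's Category Theorem, $f_{n+1}(z)<f_n(z)$ for quasi all $z\in X$. As $X$ is Baire, some $z$ satisfies this for all $n$. This is an infinite descending sequence of ordinals, a contradiction. $\square$

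\subsection{A zero-one law}

\noindent\textbf{Proposition 1.} \textit{Let $G$ act transitively on a non-meagre space $X$, and let $\sigma$ be a $G$-invariant topology on the set $X$ whose members are Baire sets of $X$. Let $\mathcal O\subseteq\sigma$ be a disjoint family of non-empty sets, and $W_0\subseteq X$ an open set with $W_0\cap\bigcup\mathcal O$ non-meagre. Then there is a non-empty open $W\subseteq W_0$ such that:}

(a) \textit{for each $g\in G$ and quasi all $z\in W\cap g^{-1}W$, some member of $\mathcal O$ contains both $z$ and $gz$;}

(b) \textit{for each $\mathcal S\subseteq\mathcal O$ the set $\bigcup\mathcal S$ is meagre or co-meagre in $W$, and}
\[
\mathcal U:=\{\mathcal S\subseteq\mathcal O:\textstyle\bigcup\mathcal S\text{ is co-meagre in }W\}
\]
\textit{is a countably complete ultrafilter on $\mathcal O$.}

\bigskip
Here and below, unqualified topological terms refer to the original topology of $X$.

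\hd{Proof.} Shrinking $W_0$, assume that $\bigcup\mathcal O$ is co-meagre in $W_0\ne\emptyset$. Enumerate $\mathcal O=\{O_\alpha:\alpha<\lambda\}$ without repetition, and put $D=W_0\cap\bigcup\mathcal O$. Define $f(z)=\alpha$ for $z\in W_0\cap O_\alpha$, and $f(z)=\lambda$ for $z\notin D$. For $g,h\in G$ the set $\{z:f(gz)<f(hz)\}$ equals
\[
(g^{-1}D\setminus h^{-1}D)\ \cup\ \Big(g^{-1}W_0\cap h^{-1}W_0\cap\bigcup_{\alpha<\beta<\lambda}(g^{-1}O_\alpha\cap h^{-1}O_\beta)\Big).
\]
The last union belongs to $\sigma$, so this is a Baire set. Lemma 1, applied to $\{f\circ g:g\in G\}$, gives a function $f\circ h$ which is minimal on some non-empty open $W_1$. Put $W_2=hW_1$. Then, for each $g\in G$,
\begin{equation}\label{min}
f(z)\le f(gz)\quad\text{for quasi all }z\in W_2.
\end{equation}
By transitivity, $W_2\cap g^{-1}W_0\neq\emptyset$ for some $g$. Quasi all points $z$ of this open set have $f(z)\le f(gz)<\lambda$, and so lie in $W_0$. Hence $W:=W_2\cap W_0$ is non-empty.

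Now let $g$ be arbitrary. Apply (\ref{min}) to $g$ at $z$, and to $g^{-1}$ at $gz$. For quasi all $z\in W\cap g^{-1}W$ this gives
\[
f(z)\le f(gz)\le f(z)<\lambda,
\]
which proves (a).

Suppose the Baire set $\bigcup\mathcal S$ is neither meagre nor co-meagre in $W$. Then it is co-meagre in some non-empty open $N_1\subseteq W$, and meagre in another, $N_2\subseteq W$. Choose $g$ with $N_1\cap g^{-1}N_2\ne\emptyset$. Quasi all $z$ in this set have $z\in\bigcup\mathcal S$ and $gz\notin\bigcup\mathcal S$, contrary to (a). The rest of (b) follows, because $\mathcal O$ is disjoint, $\bigcup\mathcal O$ is co-meagre in $W$, and $W$ is non-meagre. $\square$

\subsection{Orbits and small sets}

Call $\|\cdot\|$ an \textit{admissible pseudonorm} on $G$ if $\|g\|=d(\pi(g),e)$, where $\pi$ is a continuous homomorphism into a metrizable group and $d$ is a compatible right-invariant metric on that group. The sets
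\[
B_n:=\{g:\|g\|<1/n\}\qquad(n\ge1)
\]
are symmetric open nhds of $e$, with $B_{3n}^3\subseteq B_n$. For all $g$ and $n$ there is $m$ with $gB_mg^{-1}\subseteq B_n$. If $G$ is $\omega$-balanced, then each nhd of $e$ contains $B_1$ for some admissible pseudonorm: project to a finite subproduct, apply the Birkhoff--Kakutani Theorem, and rescale.

Let $G$ act transitively on $X$, and fix an admissible pseudonorm. Then
\[
\rho(x,y):=\inf\{\|g\|:gx=y\}
\]
is a pseudometric on $X$, whose open ball of radius $1/n$ about $x$ is $B_nx$. The $\rho$-topology is $G$-invariant, since $B_mgx\subseteq gB_nx$ whenever $g^{-1}B_mg\subseteq B_n$. If $O$ is $\rho$-open, then $U=\{g:gx\in O\}$ is open in $G$, and $O=Ux$. So \textit{for a BP-action the $\rho$-topology may serve as $\sigma$ in Proposition 1.}

The following notion comes from Rosendal's criterion for a Polish group action to have a co-meagre orbit. See Ben Yaacov and Melleray \cite[\S2]{BenM}, where $\rho$ also appears.

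\hd{Definition.} For $V$ a nhd of $e$, a non-empty open $P\subseteq X$ is \textit{$V$-small} if $P\subseteq\cl(VN)$ for every non-empty open $N\subseteq P$. Write $S_n(z)$ for the union of all $B_n$-small sets containing $z$ (empty if there are none).

\bigskip
If $P$ is $V$-small, then $gP$ is $gVg^{-1}$-small. Consequently
\begin{equation}\label{star}
\text{for all $g$ and $n$ there is $m$ with }gS_m(z)\subseteq S_n(gz)\text{ for all }z.
\end{equation}

\hd{Lemma 2.} \textit{Consider a transitive BP-action on a non-meagre space $X$, an admissible pseudonorm, and $n\ge1$. Every non-empty open $W_0\subseteq X$ contains a non-empty open $W$ satisfying} (a) \textit{and} (b) \textit{of Proposition 1 for some disjoint family $\mathcal O$ of non-empty $\rho$-open sets such that}
\[
O\subseteq B_nz\quad\text{whenever }z\in O\in\mathcal O.
\]
\textit{Any such $W$ is $B_n$-small.}

\hd{Proof.} Apply Stone's Theorem to the cover of $X$ by open $\rho$-balls of radius $1/(2n)$. One of the resulting disjoint families covers a non-meagre part of $W_0$, and Proposition 1 applies to it.

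Let $N,N'\subseteq W$ be non-empty and open. Choose $g$ with $N\cap g^{-1}N'\neq\emptyset$. By (a), some $z$ in this set has $gz\in B_nz$. So $B_nN$ meets $N'$. $\square$

\section{Proofs}

\subsection{Proof of N}

We may assume $X\neq\emptyset$; it is then non-meagre, and so Baire. Given a nhd $U$ of $e$, choose a symmetric nhd $V$ with $V^4\subseteq U$. For each $y\in X$ the set $Vy$ is co-meagre in some non-empty open $W$. Choose $v\in V$ with $vy\in W$. Then $W_y:=v^{-1}W$ is an open nhd of $y$ in which $V^2y$ is co-meagre.

If $y\in W_x$, then $V^2x$ and $V^2y$ are both co-meagre in the non-empty open set $W_x\cap W_y$. So they meet, and $y\in V^4x$. Thus $W_x\subseteq Ux$. $\square$

\subsection{Proof of H and its Corollary}

Let $V$ be a nhd of $e_H$. There is a continuous right-invariant pseudometric $d$ on $H$ with $\{y:d(y,e_H)<1\}\subseteq V$ \cite[\S3.3]{ArhT}. As in \cite{Ban}, Stone's Theorem covers $H$ by countably many disjoint families of open sets of $d$-diameter less than $1$. For one of these families the non-empty preimages under $h$ form a family $\mathcal O$ with non-meagre union.

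Let $G$ act on itself by left translation, and let $\sigma$ consist of the preimages of open subsets of $H$. This topology is invariant, as $h$ is a homomorphism. Take $W$ from Proposition 1, with $W_0=G$. If $g\in WW^{-1}$, then $W\cap g^{-1}W\ne\emptyset$. So by (a) there is $z$ with
\[
d(h(g),e_H)=d(h(gz),h(z))<1.
\]
Thus $h$ maps the nhd $WW^{-1}$ of $e_G$ into $V$, and so is continuous.

For the Corollary, let $\lambda:G\to H$ be a surjective homomorphism taking open sets to Baire sets, with $H$ non-meagre. Let $q:G\to G/\ker\lambda$ be the quotient map, which is open, and $h:H\to G/\ker\lambda$ the induced algebraic isomorphism. Then $h^{-1}(q(U))=\lambda(U)$ for open $U\subseteq G$. So $h$ is continuous by Theorem H, and each $\lambda(U)$ is open. The converse is trivial. $\square$

\subsection{Weak B}

Here $G$ need not be Baire. We show that $\cl(Ux)$ is a nhd of $x$. With a countable base for $X$ this would follow from Lemma 2 by intersecting countably many dense open sets, as in \cite[\S2]{BenM}. In its absence, the ultrafilter of Proposition 1 selects countably many open sets which do the same job.

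\hd{Lemma 3.} \textit{Consider a transitive BP-action on a non-meagre space $X$, and an admissible pseudonorm. For every $y\in X$ and $j\ge1$ there is a $B_j$-small set $W\ni y$ such that, for quasi all $z\in W$,}
\[
B_jy\cap S_k(z)\ne\emptyset\quad\text{for all }k.
\]

\hd{Proof.} Call $y$ \textit{$j$-good} if there is such a $W$. Fix $j$ and put $V=B_{3j}$. Let $W$ and $\mathcal O$ be as in Lemma 2 for the index $3j$, and let $\mathcal U$ be the associated ultrafilter. Choose a point $r_O$ in each $O\in\mathcal O$.

\medskip
\textit{Step 1. For each $n$ there is a non-empty open $P_n\subseteq W$ with}
\[
\mathcal S_n:=\{O\in\mathcal O:P_n\subseteq VS_n(r_O)\}\in\mathcal U.
\]
If $z\in O\in\mathcal O$, then $z=vr_O$ for some $v\in V$. So (\ref{star}), applied to $v^{-1}$, gives $m$ with $S_m(z)\subseteq VS_n(r_O)$. Let $Z_m$ be the set of $z\in W\cap\bigcup\mathcal O$ for which this inclusion holds with the index $m$. Some $Z_m$ is non-meagre. By Lemma 2 the $B_m$-small subsets of $W$ have union dense in $W$. So by Banach's Category Theorem one of them, $P_n$ say, meets $Z_m$ in a non-meagre set.

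If $z\in P_n\cap Z_m\cap O$, then $P_n\subseteq S_m(z)\subseteq VS_n(r_O)$, and so $O\in\mathcal S_n$. Thus $\bigcup\mathcal S_n$ contains $P_n\cap Z_m$, and $\mathcal S_n\in\mathcal U$ by (b).

\medskip
\textit{Step 2. Quasi all $y\in W$ are $j$-good.} By countable completeness, $\mathcal S:=\bigcap_n\mathcal S_n\in\mathcal U$. As $W$ is $V$-small, each $W\cap VP_n$ is open and dense in $W$. So quasi all $y\in W$ lie in $\bigcap_nVP_n$; fix such a $y$.

Let $z\in O\in\mathcal S$, and write $z=vr_O$ with $v\in V$. For every $n$ we have $y\in V^2S_n(r_O)$, i.e.\ $V^2y$ meets $S_n(r_O)$. Given $k$, choose $n$ with $vS_n(r_O)\subseteq S_k(z)$, by (\ref{star}). Then $vV^2y\subseteq B_jy$ meets $S_k(z)$. Since $\bigcup\mathcal S$ is co-meagre in $W$, and $W$ is $B_j$-small, $y$ is $j$-good.

\medskip
\textit{Step 3. Every point is $j$-good for every $j$.} For fixed $j$, the sets $W$ provided by Lemma 2 have dense union. So by Step 2 and Banach's Category Theorem quasi all points of $X$ are $j$-good. Hence some $y$ is $j$-good for all $j$.

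Given $g\in G$ and $j$, choose $i$ with $gB_ig^{-1}\subseteq B_j$, and let $W$ witness that $y$ is $i$-good. Then $gW$ is $B_j$-small and contains $gy$. For quasi all $z\in W$ the set $B_jgy\supseteq gB_iy$ meets every $gS_m(z)$, and so by (\ref{star}) meets every $S_k(gz)$. Thus $gy$ is $j$-good, and transitivity completes the proof. $\square$

\hd{Proposition 2.} \textit{Assume the hypotheses of Theorem B, except that $G$ need not be Baire. For a BP-action, $\cl(Uy)$ is a nhd of $y$ for every $y\in X$ and every nhd $U$ of $e$.}

\hd{Proof.} We first check that for each non-empty open $N\subseteq X$ there are a non-empty open $N'$ and a nhd $V'$ of $e$ with
\begin{equation}\label{reg}
\cl(V'N')\subseteq N.
\end{equation}
By regularity choose a non-empty open $N_0$ with $F:=\cl N_0\subseteq N$. For a jointly continuous action one can arrange $V'N'\subseteq N_0$. In the other case let $(V_k)$ be a countable base at $e$. The sets $F_k=\bigcap_{g\in V_k}g^{-1}F$ are closed, and they cover $N_0$ because the maps $\varphi_z$ are continuous. So some $F_k$ has non-empty interior $N'$, and then $V_kN'\subseteq F$.

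Now choose a nhd $V$ of $e$ with $V^2\subseteq U$. Lemma 3, for a pseudonorm with $B_1\subseteq V$, gives a $V$-small set $W\ni y$. We show that $V^2y$ meets every non-empty open $N\subseteq W$.

Take $N'$ and $V'$ as in (\ref{reg}). Pass to a new admissible pseudonorm with $B_1\subseteq V\cap V'$; from here on $B_1$ and $S_k$ refer to it. Let $W'\ni y$ be given by Lemma 3 for this pseudonorm and $j=1$. As $W$ is $V$-small, $V(W\cap W')$ meets $N'$. So the open set $W'\cap v^{-1}N'$ is non-empty for some $v\in V$. Choose $z$ in it such that $B_1y$ meets every $S_k(z)$. By (\ref{star}), $vB_1y$ meets $S_1(vz)$.

Any $B_1$-small set $P$ containing $vz$ meets $N'$, so that
\[
P\subseteq\cl(B_1(P\cap N'))\subseteq\cl(V'N')\subseteq N.
\]
Hence $S_1(vz)\subseteq N$, and $V^2y\supseteq vB_1y$ meets $N$. $\square$

\subsection{Proof of B}

Assume (i), and let $U$ be an open nhd of $e$. Suppose that $Ux\subseteq\bigcup_nF_n$, with each $F_n$ closed and nowhere dense. The closed sets $\varphi_x^{-1}(F_n)$ cover $U$. As $G$ is Baire, one of them contains a set $gV$, with $V$ a nhd of $e$. Then $Vx\subseteq g^{-1}F_n$ is nowhere dense, contrary to Proposition 2. So the Baire set $Ux$ is non-meagre, which gives (ii).

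Theorem N gives (ii)$\Rightarrow$(iii). Under (iii), for $U$ open and $g\in U$, the set $Ux=(Ug^{-1})gx$ is a nhd of $gx$. So $Ux$ is open, and (i) holds. $\square$

\subsection{Proof of M(i)}

Fix $x$ and a nhd $U$ of $e$, and take an admissible pseudonorm with $B_1\subseteq U$. The sets $gB_1x$, for $g\in G$, form a $\rho$-open cover of $X$. By Stone's Theorem there is a disjoint family $\mathcal O$ of non-empty $\rho$-open sets, each inside some $gB_1x$, with non-meagre union. Since $|\mathcal O|\le|X|$, the ultrafilter of Proposition 1 is principal. So some $O\in\mathcal O$ is a non-meagre Baire set, and a translate of $O$ lies in $Ux$. The action is therefore Nikodym, and Theorem N applies. $\square$

\subsection{Proof of M(ii)}

Let $\mathcal U$ be a non-principal countably complete ultrafilter on $\kappa$. Frankiewicz and Kunen \cite[Th.~2.1]{FraK} (see also \cite{JurW}) partition $\mathcal U^{\mathbb N}$ according to the value of $\min\bigcap_nx_n$. We construct a homogeneous variant of their partition.

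\medskip
\textit{The space.} Let $K$ be the group of permutations of $\kappa$ moving only finitely many points; it preserves $\mathcal U$. Let $K$ act on $D:=K\times\mathcal U$ by $k(l,A)=(kl,kA)$. This action is free. Write $A(p)$ for the second coordinate of $p\in D$. Give $X:=D^{\mathbb N}$, where $\mathbb N=\{1,2,\dots\}$, the complete metric
\[
d(x,y)=2^{-\min\{n:\,x_n\neq y_n\}}\qquad(x\ne y).
\]
Write $[s]$ for the basic open set of sequences extending a finite sequence $s$, and $x\sim y$ if $x_n=y_n$ for all large $n$. The coordinatewise action of $K$ on $X$ is isometric, and induces a free action on $X/{\sim}$.

\medskip
\textit{The partition.} From each $K$-orbit in $X/{\sim}$ choose one class, a point $x$ of that class, and an ordinal $\alpha_x\in\bigcap_nA(x_n)$. Each $y\in X$ has $y\sim kx$ for exactly one chosen $x$ and one $k\in K$. Put $c(y)=k(\alpha_x)$. Then $c:X\to\kappa$ is constant on $\sim$-classes, $c(ky)=k(c(y))$ for $k\in K$, and $c(y)\in A(y_n)$ for all large $n$.

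So for $A\in\mathcal U$ the set $c^{-1}(A)$ contains the dense $\mathcal G_\delta$-set
\[
\{y:A(y_n)=A\text{ for infinitely many }n\}.
\]
Thus $c^{-1}(A)$ is co-meagre if $A\in\mathcal U$, and meagre otherwise. In particular each fibre of $c$ is meagre.

\medskip
\textit{The group.} Let $G$ be the group of surjective isometries $g$ of $X$ such that $c\circ g=k\circ c$ for some $k\in K$. Let $G_0$ be the normal subgroup defined by $c\circ g=c$. Put $\|g\|=\sup_zd(gz,z)\le1/2$ for $g\in G_0$, and $\|g\|=1$ otherwise. This is a conjugation-invariant norm, so $G$ is a metrizable topological group. The action is jointly continuous, since $d(gx,hy)\le\|gh^{-1}\|+d(x,y)$.

For $x,y\in X$ let $t_n$ be the permutation of $D$ which exchanges $x_n$ and $y_n$ and fixes everything else. Define $g_{xy}:X\to X$ by
\begin{equation}\label{swap}
(g_{xy}z)_n=\begin{cases}t_n(z_n),&\text{if }z_i=x_i\text{ for all }i<n,\\ z_n,&\text{otherwise.}\end{cases}
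\end{equation}
Each coordinate undergoes a permutation depending only on the earlier coordinates, so $g_{xy}$ is a surjective isometry. It sends $x$ to $y$, moves no point by more than $d(x,y)$, and has $g_{xy}z\sim z$ for $z\ne x$. Hence $g_{xy}\in G_0$ whenever $c(x)=c(y)$. As $K\subseteq G$ is transitive on $\kappa$, the action of $G$ on $X$ is transitive. Moreover, for $0<\varepsilon\le1$,
\[
\{gx:\|g\|<\varepsilon\}=\{y:d(x,y)<\varepsilon\text{ and }c(y)=c(x)\}.
\]
These sets are meagre, so the action is not micro-transitive.

\medskip
\textit{The Baire property.} By the last display, for $U$ open in $G$ the set $Ux$ is a union of sets of the form $[s]\cap c^{-1}(\alpha)$. So, for suitable $A_s\subseteq\kappa$,
\[
Ux=\bigcup_n\bigcup_{s\in D^n}\big([s]\cap c^{-1}(A_s)\big).
\]
For fixed $n$ the sets $[s]$ are disjoint and open. By Banach's Category Theorem the inner union therefore differs by a meagre set from the open set $\bigcup\{[s]:s\in D^n,\ A_s\in\mathcal U\}$. Hence $Ux$ is a Baire set. $\square$

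\section{Complements}

\noindent\textit{1. Normed groups.} Theorems B and M(i) fail for normed groups, even complete ones. Let $G$ consist of the maps $g(t)=at+b$ of $\mathbb R$, with $a>0$. Put $\|g\|=\min\{1,|\log a|\}$ if $b=0$, and $\|g\|=1$ otherwise. Under the complete right-invariant metric $\|gh^{-1}\|$, the group is the topological sum of the right cosets of the dilation subgroup. Its action on $\mathbb R$ is continuous and transitive. A small ball about $e$ sends $t\neq0$ to an open interval, and sends $0$ to $\{0\}$. So for open $U$ each $Ux$ is an open set, possibly with $0$ added. This is a BP-action which is not micro-transitive.

\bigskip
\noindent\textit{2. Groups which are not $\omega$-balanced.} Nor do these theorems hold for all Baire topological groups. Let $G$ be the group of all permutations of the discrete set $\omega_1$, under pointwise convergence. It is Baire, because the union of an increasing sequence of finite partial injections extends to a permutation. It acts continuously and transitively, by composition, on the space $X$ of injections $\mathbb N\to\omega_1$. This space is closed in $\omega_1^{\mathbb N}$, so completely metrizable.

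For $\alpha<\omega_1$ the set $X_\alpha$ of injections omitting the value $\alpha$ is closed and nowhere dense. It is invariant under the stabilizer of $\alpha$, an open subgroup. So the action is not micro-transitive.

Nevertheless it is a BP-action. Given $y\in X$, consider the finite sets $E\subseteq\omega_1$ with $y^{-1}(E)$ an initial segment of $\mathbb N$. Their pointwise stabilizers form a base at $e$. The orbit of $y$ under such a stabilizer is $[s]\cap\bigcap_{\alpha\in F}X_\alpha$, where $s$ is the restriction of $y$ to $y^{-1}(E)$ and $F=E\setminus y(\mathbb N)$. So for open $U$ we have
\[
Ux=\bigcup_s([s]\cap T_s),\qquad T_s=\bigcup_{F\in\mathcal F_s}\bigcap_{\alpha\in F}X_\alpha,
\]
for some families $\mathcal F_s$ of finite sets. If some countable $C$ meets every member of $\mathcal F_s$, then $T_s\subseteq\bigcup_{\alpha\in C}X_\alpha$ is meagre. Otherwise the range of each injection misses some member of $\mathcal F_s$, and $T_s=X$. As at the end of \S3.6, $Ux$ is a Baire set.

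\bigskip
\noindent\textit{3. Regularity.} By Theorem M(i), regularity of $X$ is superfluous in Theorem B if there is no measurable cardinal. If there is one, it cannot be weakened to $T_1$. With $\mathcal U$ and $K$ as in \S3.6, give $\kappa$ the topology $\mathcal U\cup\{\emptyset\}$. This is a non-discrete Baire $T_1$-space in which every set is open or closed, and the discrete group $K$ acts transitively on it. We have not determined whether the Hausdorff axiom suffices in ZFC.

\bigskip
\noindent\textit{4. Analytic groups.} By \cite[Prop.~1]{Ost}, a separately continuous transitive action of an absolutely analytic normed group on a non-meagre metrizable space is Nikodym, provided that each $\varphi_x$ is base-$\sigma$-discrete. By Theorem N such an action is micro-transitive, whether or not the group is Baire. This extends van Mill's theorem, meagre groups included, to the non-separable setting of \cite{Ost}.

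\bigskip
\noindent\textit{5. Shift-compactness.} In \cite{Ost} micro-transitivity is deduced from Theorem S of that paper. Under the hypotheses of Theorem E there, it shifts a tail of any convergent sequence into any non-meagre Baire set. By Theorem B, for topological groups Theorem S holds with `BP-action' in place of `Nikodym action'.

In contrast to Theorem N, however, Theorem S does need $G$ to be Baire. Take $X=\{0,1\}^{\mathbb N}$, with $d$ and $\sim$ as in \S3.6. Let $G$ be the group of surjective isometries $g$ with $gz\sim z$ for all but finitely many $z$, under the supremum metric. The maps (\ref{swap}) show that the action is transitive and micro-transitive, hence Nikodym. Let $Q$ be a $\sim$-class, and $(x_n)$ a convergent sequence of distinct points of $Q$. For each $g\in G$ almost all the points $gx_n$ remain in the countable set $Q$. So no tail can be shifted into the co-meagre set $X\setminus Q$.

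\end{document}
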